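\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\sI{{\mathcal I}}
\newcommand\sO{{\mathcal O}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\Sym{{\bf S}}
\newcommand\mm{{\mathfrak m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Picard groups of infinitesimal neighbourhoods of curves with ample normal bundle}
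\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a smooth curve of genus $g$ with ample normal bundle in a complex projective manifold $X$, and let $\alpha_p\colon\Pic(X)\to\Pic(Y(p))$ be the restriction to its $p$-th infinitesimal neighbourhood. B\u adescu and Beltrametti proved that $\Coker(\alpha_p)\cong\Coker(\alpha_0)\oplus\CC^{\ell_p}/\Lambda_p$, where $\Lambda_p$ is free of rank less than the Picard number of $X$. We compute the eventual rank $r$ of $\Lambda_p$ and show that $\CC^{\ell_p}/\Lambda_p\cong(\CC^*)^r\times\CC^{\ell_p-r}$ for large $p$, uniformly in algebraic families. Then we estimate how large $p$ has to be. If $Y$ is very general in a family whose infinitesimal deformations generate the normal bundle, the rank is $r$ for all $p\geq2$, and $2$ is optimal. If $X$ is a surface and $Y$ is arbitrary, the whole description holds for $p\geq14g^2/(Y^2)+6g+4$, and examples show that this is optimal up to a factor $g^{o(1)}$. In dimension at least $3$ there is no bound depending only on $Y$ and its normal bundle.
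\end{abstract}

\section*{Introduction}

Choose finitely many points on a smooth conic $Y$ of a smooth quadric surface $X$, and a direction transversal to $Y$ at each of them. B. Segre (\cite{S}, \S37) found that a single relation decides whether these data are cut out by a curve of $X$ of given bidegree. For a line in the plane there is no relation of first order, and the first obstruction is the relation of Reiss, of second order (\cite{GH}, p.~698--699). Both results say which line bundles on an infinitesimal neighbourhood of $Y$ come from $X$.

B\u adescu and Beltrametti \cite{BB} studied this question for any smooth connected curve $Y$ of genus $g$, with ample normal bundle $N$, in a projective manifold $X$ of dimension $n\geq2$. Let $Y(p)$ be the $p$-th infinitesimal neighbourhood of $Y$, and let
$$\alpha_p\colon\Pic(X)\to\Pic(Y(p))$$
be the restriction map. Their main general result (\cite{BB}, Theorem 1.1) is an isomorphism
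\begin{equation}\label{BB}
\Coker(\alpha_p)\cong\Coker(\alpha_0)\oplus K_p(Y,X),\qquad K_p(Y,X)=\CC^{\ell_p}/\Lambda_p .
\end{equation}
Here $\ell_p=\sum_{i=1}^ph^1(Y,\Sym^iN^*)$, and $\Lambda_p$ is a free abelian group of rank at most $\rho(X)-1$, where $\rho(X)$ is the Picard number. This leaves open the rank of $\Lambda_p$, its position in $\CC^{\ell_p}$, and the way both depend on $p$. These are the subject of the present paper.

Theorem \ref{main} below shows that for large $p$ the rank of $\Lambda_p$ is exactly
$$r=\rho(X)-\tau-\delta,$$
and that
\begin{equation}\label{torus}
K_p(Y,X)\cong(\CC^*)^r\times\CC^{\ell_p-r}.
\end{equation}
The integer $\tau\geq1$ is the rank of $\alpha_0(\Pic X)/\alpha_0(\Pic^0X)$, so it is $1$ for a rational curve. If $Y$ is $G3$ in $X$, which is automatic on a surface, then $\delta$ is the number of prime divisors disjoint from $Y$. In general $\delta$ is computed on an \'etale neighbourhood of $Y$ (Definition \ref{invariants}).

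Most of the paper is about how large $p$ must be. Let $s_\ZZ(X,Y)$ be the least $p$ for which $\Lambda_p$ has rank $r$. Let $s_\CC(X,Y)\geq s_\ZZ(X,Y)$ be the least $p$ for which $\Lambda_p$ spans a complex subspace of dimension $r$; from this order on, \eqref{torus} holds. By Theorem \ref{uniform}, both numbers are bounded in every algebraic family of pairs $(X,Y)$.

Suppose that $Y$ is very general in a family whose infinitesimal deformations generate $N$. This covers the very general deformation of any rational curve with ample normal bundle, in particular of the quasi-lines and the special rational curves of \cite{BB}. Then Theorem \ref{second} gives
$$s_\ZZ(X,Y)\leq2,\qquad s_\CC(X,Y)\leq r+1 .$$
So the two orders met by Segre and Reiss suffice to determine the rank, in every dimension and every genus. The bound $2$ is attained (Example \ref{two}).

On a surface no generality assumption is needed. Theorem \ref{surface} gives
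$$s_\CC(X,Y)<\frac{14g^2}{(Y^2)}+6g+5 ,$$
and Theorem \ref{tower} provides surfaces with $s_\ZZ(X,Y)\geq g^{2-o(1)}/(Y^2)$. Thus the exponent $2$ is optimal. We do not know whether the factor $g^{o(1)}$ can be removed. For $n\geq3$ the picture changes: by Theorem \ref{unbounded}, $s_\ZZ(X,Y)$ is unbounded even when $Y$ and $N$ are fixed arbitrarily. In that case our bound for an arbitrary curve is the one of Theorem \ref{uniform}, which is not explicit.

Several ingredients have earlier sources. The description of the line bundles trivial on the whole formal neighbourhood (Lemma \ref{kernel}) is a standard consequence of Grothendieck--Lefschetz theory; see \cite{Ha}, \cite{Sp}, \cite{B}, and \cite{RS}, Corollary 3.7. Ottem \cite{O} proved that fewer than $\rho(X)$ prime divisors are disjoint from $Y$. The use of residues to pass from integral to complex linear relations among logarithms is familiar from differential algebra \cite{Ax}. In section 2 we differentiate along a family and apply a Koszul complex, as one does for infinitesimal invariants of normal functions \cite{Gr}. Related bounds for tangencies of sections of elliptic surfaces are in \cite{UU}. In section 3 we apply Bogomolov's inequality to an extension, in the manner of Reider \cite{R}. The resulting bound has the shape of the effective Matsusaka theorem of \cite{FdB}.

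We work over $\CC$, with the Zariski topology. A smooth rational curve is a \emph{quasi-line} if $N\cong\sO_{\PP^1}(1)^{\oplus n-1}$. As in \cite{BB}, $Y$ is called \emph{special} if $\ell_1=1$.

\section{General results}

Throughout, $X$, $Y$, $N$, $n$ and $g$ are as in the Introduction. We write $\sI$ for the ideal sheaf of $Y$, and a hat denotes completion along $Y$. Since $N$ is ample, $H^0(Y,\Sym^iN^*)=0$ for $i\geq1$. Hence
\begin{equation}\label{h0}
H^0(\sI/\sI^{p+1})=0,\qquad H^0(\sO_{Y(p)})=\CC .
\end{equation}
Put $V_p:=H^1(\sI/\sI^{p+1})$. By \eqref{h0}, $V_p$ is a subspace of $H^1(\sO_{Y(p)})$, and there are exact sequences
$$0\to H^1(Y,\Sym^{p+1}N^*)\to V_{p+1}\to V_p\to0,$$
$$0\to V_p\xrightarrow{\ \exp\ }\Pic(Y(p))\to\Pic(Y)\to0 .$$
In particular $\dim V_p=\ell_p$. Set
$$T_p:=\Ker(\alpha_p),\qquad T_\infty:=\bigcap_pT_p .$$
The map $\alpha_p$ sends $T_0$ into $V_p$, with image $\Lambda_p\cong T_0/T_p$. The kernel of $\Coker(\alpha_p)\to\Coker(\alpha_0)$ is $K_p(Y,X)=V_p/\Lambda_p$. This group is divisible, which gives the splitting \eqref{BB}. We shall also use the $\CC$-linear extension of $T_0\to V_p$ and its kernel:
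$$\lambda_p\colon T_0\otimes_\ZZ\CC\to V_p,\qquad W_p:=\Ker(\lambda_p).$$

We need two known consequences of the ampleness of $N$. The first, due to Matsumura, is that $\Pic^0(X)\to\Pic^0(Y)$ has finite kernel (\cite{Ha}, p.~116; a proof is in \cite{O}, \S3). For the second, recall that $Y$ is $G3$ in $X$ if every formal-rational function on $\widehat X$ is a rational function on $X$ \cite{HM}. By theorems of Hartshorne (\cite{Ha}, p.~198) and Gieseker (\cite{Gi}, Theorem 4.3), followed by a desingularization, there are a generically finite surjective morphism of projective manifolds
$$f\colon X'\to X$$
and a curve $Y'\subset X'$ such that $f$ is \'etale along $Y'$, $f$ maps $Y'$ isomorphically onto $Y$, and $Y'$ is $G3$ in $X'$. Thus $f$ identifies the two formal neighbourhoods. If $Y$ is $G3$ in $X$, which always holds for $n=2$, we take $X'=X$.

\begin{definition}\label{invariants}
Let $\Delta'\subset\Pic(X')$ be the subgroup generated by the prime divisors disjoint from $Y'$. We put
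$$\tau:=\rank\frac{\alpha_0(\Pic X)}{\alpha_0(\Pic^0X)},\qquad
\delta:=\rank\big(f^*\Pic(X)\cap\Delta'\big),\qquad r:=\rho(X)-\tau-\delta .$$
\end{definition}

\begin{lemma}\label{kernel}
\begin{enumerate}
\item[\rm i)] $T_0$ is finitely generated of rank $\rho(X)-\tau$. The maps $c_1\colon T_0\otimes\CC\to H^2(X,\CC)$ and $H^1(\sO_X)\to H^1(\sO_Y)$ are injective.
\item[\rm ii)] $T_\infty=\{L\in\Pic(X)\mid f^*L\in\Delta'\}$, and this group has rank $\delta$. If $Y$ is $G3$ in $X$, the prime divisors disjoint from $Y$ form a basis of $T_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By Matsumura's result $T_0\cap\Pic^0(X)$ is finite, and the differential of $\Pic^0(X)\to\Pic^0(Y)$ is injective. The rest follows from the exact sequence
$$0\to T_0/(T_0\cap\Pic^0X)\to{\rm NS}(X)\to\alpha_0(\Pic X)/\alpha_0(\Pic^0X)\to0 .$$

ii) If $L\in T_p$, then by \eqref{h0} a trivialization of $L$ on $Y$ extends uniquely to $Y(p)$. So $L\in T_\infty$ if and only if $L$ is trivial on $\widehat X$. Since $Y'$ is $G3$, a formal trivialization is a rational section of $f^*L$. By faithful flatness of completion, this section is regular and nowhere zero along $Y'$. Hence $f^*L\in\Delta'$. The converse is clear. The kernel of $f^*$ is killed by $\deg f$, so $T_\infty$ has rank $\delta$. Finally, a rational function whose divisor misses $Y$ is constant by \eqref{h0}. Therefore the prime divisors disjoint from $Y$ are independent in $\Pic(X)$.
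\end{proof}

Let $\xi=\sum c_iL_i\in T_0\otimes\CC$, with $L_i\in T_0$ and $c_i\in\CC$. Choose a finite affine open cover $\{U_a\}$ of $X$, and generators $\varepsilon_{i,a}$ of $L_i|U_a$ which restrict to a fixed trivialization of $L_i|Y$. Then $\varepsilon_{i,b}=\varphi_{i,ab}\varepsilon_{i,a}$ with $\varphi_{i,ab}\equiv1\bmod\sI$, and $\lambda_p(\xi)$ is the class of the cocycle $\sum c_i\log\varphi_{i,ab}$. Its differential
$$\eta_{ab}:=\sum c_i\,\frac{d\varphi_{i,ab}}{\varphi_{i,ab}}$$
is a cocycle of closed regular $1$-forms on $X$. By a \emph{flat formal connection} on $\xi$ we mean a collection of closed $1$-forms $\theta_a$ on $\widehat U_a$ with $\theta_b-\theta_a=\eta_{ab}$.

If $\xi\in W_p$, we can write
\begin{equation}\label{w}
\sum c_i\log\varphi_{i,ab}=u_b-u_a+w_{ab},\qquad u_a\in\sI(U_a),\quad w_{ab}\in\widehat\sI^{\,p+1}(U_a\cap U_b).
\end{equation}
Then
\begin{equation}\label{eta}
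\eta'_{ab}:=\eta_{ab}-du_b+du_a=dw_{ab}
\end{equation}
is a cocycle of closed regular forms on $X$ with values in $\sI^p\Omega^1_X$.

\begin{prop}\label{flat}
For $\xi\in T_0\otimes\CC$ the following conditions are equivalent:
\begin{enumerate}
\item[\rm i)] $\xi\in T_\infty\otimes\CC$.
\item[\rm ii)] $\xi\in W_p$ for every $p$.
\item[\rm iii)] $\xi$ has a flat formal connection.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly i) implies ii). Assume ii). By \eqref{h0} the functions $u_a$ in \eqref{w} are unique modulo $\sI^{p+1}$. As $p$ grows they therefore converge to formal functions, whose differentials form a flat formal connection.

Assume iii), and suppose first that $Y$ is $G3$ in $X$. Take nonzero rational sections $\sigma_i=h_{i,a}\varepsilon_{i,a}$ of $L_i$. The forms $\theta_a+\sum c_i\,dh_{i,a}/h_{i,a}$ agree on overlaps and define a closed formal-rational $1$-form $\omega$. Its coefficients in a basis of rational $1$-forms are formal-rational functions, so $\omega$ is a closed rational form on $X$. Each $\theta_a$ is then rational, and it is regular along $Y\cap U_a$ by faithful flatness. Hence
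$$\res_D\omega=\sum c_i\ord_D(\sigma_i)$$
for every prime divisor $D$ meeting $Y$. If $Z$ is the polar set of $\omega$, the exact sequence $H^1(X\setminus Z,\CC)\to H^2_Z(X,\CC)\to H^2(X,\CC)$ of singular cohomology gives $\sum_D(\res_D\omega)[D]=0$. Subtracting this from $c_1(\xi)=\sum_D\sum_ic_i\ord_D(\sigma_i)[D]$, we find that $c_1(\xi)$ is a linear combination of prime divisors disjoint from $Y$. By Lemma \ref{kernel}, i), the same is true of $\xi$.

In general, this argument on $X'$ gives $f^*\xi\in\Delta'\otimes\CC$. Since $T_\infty=(f^*)^{-1}(\Delta')$ and $\CC$ is flat over $\ZZ$, we get i).
\end{proof}

\begin{theorem}\label{main}
Let $Y$ be a smooth connected curve with ample normal bundle in a projective manifold $X$ of dimension $n\geq2$. Then $\rank\Lambda_p\leq r=\rho(X)-\tau-\delta$ for every $p$. For all large $p$, the group $\Lambda_p$ has a basis of $r$ vectors which are linearly independent over $\CC$. For such $p$ we have $K_p(Y,X)\cong(\CC^*)^r\times\CC^{\ell_p-r}$ as complex Lie groups, and
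$$\Coker(\alpha_p)\cong\Coker(\alpha_0)\oplus(\CC^*)^r\oplus\CC^{\ell_p-r}.$$
\end{theorem}

\begin{proof}
The group $\Lambda_p$ is a torsion-free quotient of $T_0/T_\infty$, which has rank $r$ by Lemma \ref{kernel}. The spaces $W_p$ are finite-dimensional and decrease, so by Proposition \ref{flat} they equal $T_\infty\otimes\CC$ for large $p$. Then $(T_0/T_\infty)\otimes\CC\to V_p$ is injective, and the assertions follow.
\end{proof}

In particular, the value $\rho(X)-1$ allowed by \cite{BB} is reached if and only if $\tau=1$ and $\delta=0$. The two orders of the Introduction can now be written as
$$s_\ZZ(X,Y)=\min\{p\geq0\mid T_p=T_\infty\},\qquad s_\CC(X,Y)=\min\{p\geq0\mid W_p=T_\infty\otimes\CC\}.$$
In a family of pairs the group $T_0$ may jump along countably many subvarieties. The orders nevertheless stay bounded.

\begin{theorem}\label{uniform}
Let $\pi\colon\mathcal X\to B$ be a smooth projective family of manifolds over a scheme of finite type over $\CC$. Let $\mathcal Y\subset\mathcal X$ be a smooth family of connected projective curves $Y_t\subset X_t$ with ample normal bundles. Then $s_\CC(X_t,Y_t)$ is bounded independently of $t\in B(\CC)$.
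\end{theorem}

\begin{proof}
By noetherian induction we may assume that $B$ is integral, and we may shrink it. On each fibre $(X,Y)$, the Harder--Narasimhan slopes of $N^*$ are at most $-1/(n-1)$, and those of $\Omega^1_X|Y$ are at most $2g$. Maximal slopes add under tensor products. So, with $e:=4g(n-1)+2$,
\begin{equation}\label{van}
H^0(Y,\Omega^j_X|Y\otimes\Sym^iN^*)=0\qquad\text{for }j=1,2\text{ and }i\geq e-1 .
\end{equation}
Write $\Omega:=\Omega^1_{\mathcal X/B}$, and let $\mathcal J$ be the ideal of $\mathcal Y$. Shrink $B$ so that $\mathcal H:=R^1\pi_*(\mathcal J^e\Omega)$ is locally free and commutes with base change. For every $p>e$ the sheaf $\mathcal J^e\Omega/\mathcal J^p\Omega$ is flat over $B$, and by \eqref{van} its fibres have cohomology only in degree $1$. So its first direct image $\mathcal G_p$ is locally free and commutes with base change, with no further shrinking. The fibrewise kernels of the maps $\mathcal H\to\mathcal G_p$ form a decreasing sequence of closed subsets of the total space of $\mathcal H$. This sequence is constant from some $p_0>e$ on.

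Now let $\xi\in W_{p_0}$ on some fibre $(X,Y)$. The class of \eqref{eta} in $H^1(\sI^e\Omega_X^1)$ maps to zero in $H^1(\sI^e\Omega^1_X/\sI^p\Omega^1_X)$ for $p=p_0$, hence for all $p$. The cochains which bound it are unique by \eqref{van}, so they converge. Thus $\eta'_{ab}=\theta'_b-\theta'_a$ with $\theta'_a\in\widehat\sI^{\,e}\Omega^1_X$. The forms $d\theta'_a$ glue to a global section of $\widehat\sI^{\,e-1}\Omega^2_X$, which is zero by \eqref{van}. So $du_a+\theta'_a$ is a flat formal connection, and $\xi\in T_\infty\otimes\CC$ by Proposition \ref{flat}.
\end{proof}

\section{The second infinitesimal neighbourhood}

A section $v\in H^0(Y,N)$ defines a derivation of the symmetric algebra of $N^*$, and hence contraction maps
$$\iota_v\colon H^1(Y,\Sym^{p+1}N^*)\to H^1(Y,\Sym^pN^*).$$

\begin{lemma}\label{koszul}
Let $H\subset H^0(Y,N)$ be a subspace which generates $N$, and let $p\geq2$. If $\beta\in H^1(Y,\Sym^{p+1}N^*)$ satisfies $\iota_v\beta=0$ for all $v\in H$, then $\beta=0$.
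\end{lemma}

\begin{proof}
By Serre duality we must show that the multiplication map
\begin{equation}\label{mult}
H\otimes H^0(\omega_Y\otimes\Sym^pN)\to H^0(\omega_Y\otimes\Sym^{p+1}N)
\end{equation}
is surjective. Let $\pi\colon\PP(N)\to Y$ be the bundle of one-dimensional quotients. It has dimension $n-1$, and $H$ generates $\sO(1)$. By the Koszul complex of $H\otimes\sO\to\sO(1)$, it suffices to check that
$$H^i(\PP(N),\pi^*\omega_Y\otimes\sO(p-i))=0\qquad\text{for }1\leq i\leq n-1 .$$
If $i\leq p$, this group is $H^i(Y,\omega_Y\otimes\Sym^{p-i}N)$. It vanishes for $i\geq2$ because $Y$ is a curve, and for $i=1$ because it is dual to $H^0(\Sym^{p-1}N^*)$. If $i>p$, then $-(n-1)<p-i<0$, so all direct images of $\sO(p-i)$ vanish.
\end{proof}

\begin{theorem}\label{second}
Let $\mathcal Y\subset X\times B$ be a smooth family of connected projective curves with ample normal bundles, over a smooth irreducible variety $B$. Assume that for general $t\in B$ the image of the characteristic map $T_tB\to H^0(Y_t,N_{Y_t|X})$ generates $N_{Y_t|X}$. Then a very general member $Y$ satisfies
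$$s_\ZZ(X,Y)\leq2,\qquad s_\CC(X,Y)\leq r+1 .$$
In particular, for every $p\geq2$ the group $\Lambda_p$ has rank $r$, and $\Coker(\alpha_p)\cong\Coker(\alpha_2)\oplus\CC^{\ell_p-\ell_2}$.
\end{theorem}

\begin{proof}
Let $k\subset\CC$ be a countable algebraically closed field over which $X$, $B$ and $\mathcal Y$ are defined. Take $Y=Y_t$, where $t$ lies on no proper closed subset of $B$ defined over $k$. The image $H$ of the characteristic map at $t$ generates $N$.

Let $\partial$ be a $k$-derivation of $\CC$. It acts on $T_0\otimes\CC$ through the second factor. It also extends to a derivation of $\sO_X$ which kills the functions defined over $k$. Since $\partial\sI^{p+1}\subset\sI^p$, it extends to $\widehat X$. The induced map $\sI/\sI^2\to\sO_Y$ is $\sO_Y$-linear, so it is a section $v(\partial)\in H^0(N)$.

Every element of $H$ has the form $v(\partial)$. Indeed, $t$ embeds $k(B)$ in $\CC$, a tangent vector at $t$ is a $k$-derivation $k(B)\to\CC$, and such a derivation extends to a derivation $\partial$ of $\CC$. If $F$ is a local equation of $\mathcal Y$ defined over $k$, then $\partial(F(\cdot,t))$ is the derivative of $F$ along that tangent vector. So $v(\partial)$ is, up to sign, its image under the characteristic map.

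We claim that
\begin{equation}\label{derivative}
\lambda_p(\partial\xi)=\iota_{v(\partial)}\lambda_{p+1}(\xi)\qquad\text{for }p\geq1\text{ and }\xi\in W_p .
\end{equation}
Here $\lambda_{p+1}(\xi)$ lies in $H^1(\Sym^{p+1}N^*)$ and is represented by the cocycle $w_{ab}$ of \eqref{w}. Applying $\partial$ to \eqref{w} gives
$$\sum(\partial c_i)\log\varphi_{i,ab}+\kappa_{ab}=\partial u_b-\partial u_a+\partial w_{ab},\qquad
\kappa_{ab}:=\sum c_i\frac{\partial\varphi_{i,ab}}{\varphi_{i,ab}} .$$
Now $\kappa$ is a cocycle of regular functions on $X$. Reducing the equation modulo $\sI$ shows that $\kappa|Y$ is a coboundary. By Lemma \ref{kernel}, i), $\kappa$ itself is a coboundary. Reducing modulo $\sI^{p+1}$ then gives \eqref{derivative} in $H^1(\sO_{Y(p)})$, and hence in its subspace $V_p$.

Let $L\in T_p$ with $p\geq2$. For $\xi=L$ we have $\partial\xi=0$, so \eqref{derivative} and Lemma \ref{koszul} give $\lambda_{p+1}(L)=0$. Hence $T_2=T_\infty$.

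Next suppose that $W_p=W_{p+1}$ for some $p\geq1$, and let $\xi$ belong to this space. By \eqref{derivative}, $\partial\xi\in W_p=W_{p+1}$ for every $\partial$. Applying \eqref{derivative} with $p+1$ in place of $p$, we get $\iota_v\lambda_{p+2}(\xi)=0$ for all $v\in H$. By Lemma \ref{koszul}, $\xi\in W_{p+2}$. So the sequence $W_1\supset W_2\supset\cdots$ decreases strictly until it reaches its limit $T_\infty\otimes\CC$. This limit has codimension at most $r$ in $W_1$, so it equals $W_{r+1}$.

Finally, $\Lambda_p\to\Lambda_2$ is bijective for $p\geq2$. So the kernel of $\Coker(\alpha_p)\to\Coker(\alpha_2)$ is the vector space $\Ker(V_p\to V_2)$, which is divisible and therefore a direct summand.
\end{proof}

\begin{corollary}\label{rational}
Let $Y$ be a very general deformation of a smooth rational curve with ample normal bundle in $X$. Then $\Lambda_p$ has rank $\rho(X)-1-\delta$ for all $p\geq2$. If $N$ has no direct summand $\sO_{\PP^1}(1)$, this holds for $p=1$ as well.
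\end{corollary}

\begin{proof}
Here $\tau=1$, $N$ is globally generated and $H^1(N)=0$. So Theorem \ref{second} applies to an open subset of the Hilbert scheme. If all summands of $N$ have degree at least $2$, then \eqref{mult} is surjective also for $p=1$, and the same proof gives $T_1=T_\infty$.
\end{proof}

\section{The case of surfaces}

We begin with examples in which the order is large. They rest on the following lemma, which holds in every dimension.

\begin{lemma}\label{tangent}
Let $D_1,D_2$ be prime divisors of $X$ which meet $Y$ only at one point $P$, transversally. Assume that they have local equations $f_1$ and $f_2=f_1+h$ at $P$, with $h\in\sI^m\setminus\mm_P\sI^m$ for some $m\geq1$. If $\omega_Y\otimes\Sym^mN$ is globally generated, then $\sO_X(D_2-D_1)\in T_{m-1}\setminus T_m$. In particular $s_\ZZ(X,Y)\geq m$.
\end{lemma}

\begin{proof}
The bundle is trivial near $P$ and on $X\setminus(D_1\cup D_2)$, with transition function $1+h/f_1$. So it lies in $T_{m-1}$. Its class in $H^1(\Sym^mN^*)\subset V_m$ is, up to sign, that of the principal part $h/f_1$ at $P$. This principal part has a pole of order exactly one. Hence its product with a suitable section of $\omega_Y\otimes\Sym^mN$ has nonzero residue, and the class is nonzero by Serre duality.
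\end{proof}

On a surface, the hypothesis on $h$ can be met whenever $D_1$ and $D_2$ have intersection multiplicity $m$ at $P$. Indeed, a local equation $x$ of $Y$ is a parameter on $D_1$, so $f_2=af_1+bx^m$ with $b$ a unit. Restriction to $Y$ shows that $a$ is a unit, and we replace $f_1$ by $af_1$. The global generation holds as soon as $m(Y^2)\geq2$.

We shall produce curves with very high contact by a tower of cyclic covers.

\begin{definition}
A \emph{marked surface} $(S,Y,C,A,y,z)$ consists of a smooth projective surface $S$, a smooth connected curve $Y$, two irreducible curves $C$ and $A$, and two rational functions $y$ and $z$, such that:
\begin{enumerate}
\item[i)] $C$ and $A$ meet $Y$ transversally, each in a single point, and these points $P$ and $Q$ are distinct.
\item[ii)] $y$ and $z$ have no point of indeterminacy on $Y$, are nonconstant on $Y$, and have exactly $P$ and $Q$ as common zeros on $Y$.
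\item[iii)] $y$ is a local equation of $C$ at $P$ and of $A$ at $Q$. The function $z$ vanishes on $A$, but not identically on $C$.
\end{enumerate}
Its invariants are the genus $g$ of $Y$, $e:=\ord_P(z|C)$ and $h:=\deg(y|Y)+\deg(z|Y)$.
\end{definition}

\begin{lemma}\label{step}
Given a marked surface and $m\geq2$, there are a marked surface $(S',Y',C',A',y',z')$ and a morphism $\pi\colon S'\to S$ of degree $m$ such that $\pi^*Y=Y'$, $\pi^*A=mA'$ near $Y'$, and
$$e'=(m-1)e,\qquad h'\leq2mh,\qquad 2g'-2\leq m(2g-2)+m^2h .$$
If $m=2$, there is also an irreducible curve $C''$ which meets $Y'$ only at $P'$, transversally, and has intersection multiplicity $e$ with $C'$ at that point.
\end{lemma}

\begin{proof}
Replace $y$ by $cy/(1+c'y)$ and $z$ by $z/(1+c''z)$, with general constants. This preserves i)--iii), $e$ and $h$. The poles of $y$ and $z$ on $Y$ are now simple, distinct from each other, and distinct from the zeros of both functions. Moreover $\Phi:=z^m+y$ has only simple zeros on $Y$. At $P$ and $Q$ this holds because $y|Y$ has a simple zero. Elsewhere it holds because $z^m/y$ is nonconstant on $Y$ and $c$ is general.

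Let $S'$ be the minimal desingularization of the normalization of $S$ in the field extension defined by $v^m=\Phi$. Put $a:=\deg(z|Y)$ and $b:=\deg(y|Y)$. Near $Y$, the map $\pi$ is a cyclic cover, totally ramified over the zeros of $\Phi$ and the poles of $y$, and \'etale elsewhere. The branch curve meets $Y$ transversally in $ma+2b$ points. So $Y':=\pi^{-1}(Y)$ is smooth and connected, and
$$2g'-2=m(2g-2)+(m-1)(ma+2b)\leq m(2g-2)+m^2h .$$
Define
$$y':=v-z,\qquad z':=\frac y{y'}=v^{m-1}+v^{m-2}z+\dots+z^{m-1}.$$
These functions are regular wherever $y$ and $z$ are. Over a pole of $y|Y$ they equal $v$ and $v^{m-1}$, up to units. Over a pole of $z|Y$ there are $m$ points, distinguished by the value of $v/z$, which is an $m$-th root of unity. Up to units, the pair $(y',z')$ equals $(z,z^{-1})$ where $v/z\neq1$, and $(z^{1-m},z^{m-1})$ where $v/z=1$. Thus there is no indeterminacy on $Y'$, and counting poles gives
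$$h'=\big(b+(m-1)a\big)+(m-1)(a+b)\leq2mh .$$
At a common zero of $y'$ and $z'$ on $Y'$ we have $y=0$, $v=z$ and $mz^{m-1}=0$. So it is the unique point $P'$ over $P$, or the unique point $Q'$ over $Q$.

Let $x$ be a local equation of $Y$ at $P$. Then $(x,\Phi)$ are local coordinates at $P$, and $(x,v)$ are local coordinates at $P'$. Since $y=v^m-z^m\in\mm_{P'}^2$ and $z\in(x,y)$, the pair $(x,y')$ is also a coordinate system at $P'$. Let $C'$ be the irreducible curve with local equation $y'$. It maps into $C$, so it meets $Y'$ only at $P'$. The function $x$ is a parameter on both $C$ and $C'$, and $z'=mz^{m-1}$ on $C'$. Hence $e'=(m-1)e$. If $m=2$, the same argument applied to $z'=v+z$ gives $C''$.

At $Q$ we have $z\in(y)$, so $\Phi$ equals $y$ up to a unit. Thus at $Q'$ the functions $y$, $y'$, $z'$ equal $v^m$, $v$, $v^{m-1}$ up to units. We take for $A'$ the irreducible curve with local equation $v$. It maps into $A$, so it meets $Y'$ only at $Q'$, transversally.
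\end{proof}

\begin{theorem}\label{tower}
For every $j\geq1$ there is a smooth connected curve $Y$ of genus $g\leq2^{j^2+2j+3}$ with the following property. For each divisor $d$ of $2^{j^2+1}$, the curve $Y$ embeds in a smooth projective surface $X$ with
$$(Y^2)=d,\qquad s_\ZZ(X,Y)\geq\frac{2^{2j^2}}d\geq2^{-4j-6}\,\frac{g^2}d .$$
\end{theorem}

\begin{proof}
Start from $\PP^2$ with the lines $Y=\{x_0=0\}$, $A=\{x_1=0\}$, $C=\{x_2=0\}$ and the functions
$$y=\frac{x_1x_2}{x_1^2+x_2^2},\qquad z=\frac{x_1(x_0+x_2)}{x_1^2+x_2^2}.$$
This is a marked surface with $g=0$, $e=1$, $h=4$. Apply Lemma \ref{step} $j$ times with $m=2^j$. After $i$ steps we have $e_i=(m-1)^i$ and $h_i\leq4(2m)^i$. Therefore
$$2g_j-2\leq\sum_{i=0}^{j-1}m^{j-1-i}\cdot4m^2(2m)^i=4m^{j+1}(2^j-1).$$
Then apply the lemma once more, with degree $2$. We obtain a surface $S$ and a curve $Y$ of genus
$$g\leq4m^{j+1}(2^j-1)+8(2m)^j+1\leq8m(2m)^j=2^{j^2+2j+3}.$$
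Two curves $C'$ and $C''$ meet $Y$ only at one point, transversally, and have contact $(m-1)^j$ there. Near $Y$, the function $x_0/x_1$ has divisor $Y-2m^jA$, where $A$ now denotes the last curve of the tower. In particular $(Y^2)_S=2m^j=2^{j^2+1}$.

Put $\nu:=2m^j/d$, and let $X$ be the minimal desingularization of the normalization of $S$ in the extension generated by $(x_0/x_1)^{1/\nu}$. Since $\nu$ divides $2m^j$, at every point of $Y$ this cover is given by a $\nu$-th root of a local equation of $Y$. So the reduced preimage of $Y$ is isomorphic to $Y$ and has self-intersection $d$. The curves over $C'$ and $C''$ still meet it transversally at a single point, where their contact is
$$\nu(m-1)^j=\frac{2m^{2j}(1-2^{-j})^j}d\geq\frac{2^{2j^2}}d .$$
Lemma \ref{tangent} completes the proof.
\end{proof}

For the upper bound we need Bogomolov's inequality with respect to $Y$. Let $X$ be a surface and put $d:=(Y^2)>0$. Since $Y$ is nef, every torsion-free sheaf $F$ has a Harder--Narasimhan filtration for the slope $(c_1\cdot Y)/\rank$. Let $\mu_1\geq\mu_2\geq\cdots$ be its slopes, each repeated according to the rank of its factor. Then
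\begin{equation}\label{bog}
2d\,\ch_2(F)\leq\sum\mu_i^2 .
\end{equation}
To see this, let $G$ be a factor, of rank $k$. If $2kc_2(G)<(k-1)c_1(G)^2$, Bogomolov's theorem (\cite{HL}, Theorem 7.3.3) gives a subsheaf $G'$ such that $c_1(G')/\rank G'-c_1(G)/k$ has positive square and is positive on ample classes. This class is positive on $Y$ by the Hodge index theorem, contradicting the semistability of $G$. So $2\ch_2(G)\leq c_1(G)^2/k\leq(c_1(G)\cdot Y)^2/(kd)$. Summing over the factors gives \eqref{bog}.

\begin{theorem}\label{surface}
Let $Y$ be a smooth connected curve of genus $g$ on a smooth projective surface $X$, with $d=(Y^2)>0$. Let $\delta$ be the number of irreducible curves disjoint from $Y$. Then for every integer
$$p\geq\frac{14g^2}d+6g+4$$
we have $s_\CC(X,Y)\leq p$. Thus $K_p(Y,X)\cong(\CC^*)^r\times\CC^{\ell_p-r}$ with $r=\rho(X)-\tau-\delta$.
\end{theorem}

\begin{proof}
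Contracting a $(-1)$-curve disjoint from $Y$ changes neither $V_p$ nor $\Lambda_p$. So we assume that there is no such curve. Write $K$ for the canonical class.

Suppose first that $K+Y$ is not nef. Since $Y$ is nef, the cone theorem gives a $K$-negative extremal ray on which $K+Y$ is negative. It is not spanned by a $(-1)$-curve. So either $X=\PP^2$, where $T_0=0$, or $X$ is a $\PP^1$-bundle $\pi\colon X\to Y$ with $Y$ as a section. In the second case $T_0$ is generated by $L=\sO_X(Y)\otimes\pi^*N^{-1}$. If $L\notin T_1$, then $W_1=0$. If $L\in T_1$, a trivialization on $Y(1)$ extends to a section of $L$, because $L(-2Y)$ has degree $-1$ on the fibres and hence no cohomology. Then $L\in T_\infty$. In all these cases $s_\CC(X,Y)\leq1$.

From now on $K+Y$ is nef, so that $g\geq1$. Put $q:=p+1$ and $E:=\Omega^1_X(\log Y)$, and note that $qd\geq2g$. Let $\xi\in W_p$. The cocycle $\eta'_{ab}=dw_{ab}$ of \eqref{eta} has values in $E(-qY)$. It defines an extension
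\begin{equation}\label{ext}
0\to E\to F\to\sO_X(qY)\to0 .
\end{equation}

It suffices to show that \eqref{ext} splits on an open neighbourhood of $Y$. Indeed, in that case $\eta'_{ab}=\theta'_b-\theta'_a$ near $Y$, with sections $\theta'_a$ of $E(-qY)$. The forms $d\theta'_a$ glue to a section of $\sO_X(K-pY)$ near $Y$. This section is zero, because $((K-iY)\cdot Y)=2g-2-(i+1)d<0$ for all $i\geq p$. So $du_a+\theta'_a$ is a flat formal connection, and Proposition \ref{flat} applies.

Assume therefore that \eqref{ext} splits on no neighbourhood of $Y$. Let $\mu_1\geq\mu_2\geq\mu_3$ be the slopes of $F$. Their sum is $qd+2g-2$. The bundle $E|Y$ is an extension of $\sO_Y$ by $\omega_Y$. So every subsheaf of $E$ of rank one has degree at most $2g-2$, and every quotient of $E$ has nonnegative degree. It follows that $\mu_3\geq0$.

We claim that $\mu_1\leq qd-1$. Let $G\subset F$ be the first step of the filtration. If $\rank G\geq2$, then $2\mu_1\leq qd+2g-2\leq2qd-2$. If $G$ has rank one and lies in $E$, then $\mu_1\leq2g-2$. Otherwise $G\cong\sO_X(qY-D)$ with $D\geq0$, and \eqref{ext} splits on $X\setminus D$. So $D$ meets $Y$, and $\mu_1=qd-(D\cdot Y)\leq qd-1$. This proves the claim.

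By convexity, $\sum\mu_i^2\leq(qd-1)^2+(2g-1)^2$. On the other hand, the residue sequence of $E$ gives
$$2\ch_2(F)=K^2-2c_2(X)-d+q^2d .$$
Now \eqref{bog} and Noether's formula yield
$$q\leq\frac{2g^2-2g+1}d+12\chi(\sO_X)+\frac32(d-K^2)-d .$$
From $(K+Y)^2\geq0$ we get $d-K^2\leq4g-4$, and hence
\begin{equation}\label{q}
q\leq\frac{2g^2-2g+1}d+12\,h^0(K)+6g+6-d .
\end{equation}
Finally, filter $H^0(K)$ by the order of vanishing along $Y$. Clifford's theorem gives
$$h^0(K)\leq\sum_{i\geq1}h^0(\omega_Y\otimes N^{-i})\leq\sum_{1\leq i\leq2g/d}\Big(g-\frac{id}2\Big)\leq\frac{g^2}d .$$
Therefore $q<14g^2/d+6g+5$, contrary to the choice of $p$.
\end{proof}

\begin{remark}
i) For the curves of Theorem \ref{tower}, Theorem \ref{surface} with $d=1$ gives $2^{2j^2}<25g^2$. So $j<\sqrt{\log_2(5g)}$, and
$$s_\ZZ(X,Y)\geq\frac{g^{2-o(1)}}d\qquad\text{as }j\to\infty .$$
Here $d$ runs through the powers of $2$ from $1$ to $g^{1-o(1)}$. In this whole range Theorem \ref{surface} is optimal up to a factor $g^{o(1)}$, even as a bound for $s_\ZZ$.

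ii) If $Y$ is rational, then $K+Y$ is not nef, and the proof gives $s_\CC(X,Y)\leq1$. For Segre's conic we get $K_1(Y,X)\cong\CC^*$. The remaining special curves on surfaces have $g=d=1$ \cite{BB}. For them $h^0(K)=0$, and \eqref{q} gives $s_\CC(X,Y)\leq12$.
\end{remark}

\section{Examples in higher dimension}

The next result shows that Theorem \ref{surface} has no analogue for $n\geq3$, and that the bound $2$ in Theorem \ref{second} fails for arbitrary members of the family.

\begin{theorem}\label{unbounded}
Let $N$ be an ample vector bundle of rank $n-1\geq2$ on a smooth connected projective curve $Y$. Let $m\geq2$ be such that $\omega_Y\otimes\Sym^mN$ is globally generated; this holds for all large $m$, and for all $m\geq2$ if $Y\cong\PP^1$. Then $Y$ embeds with normal bundle $N$ in a projective $n$-fold $X$ on which $T_{m-1}\neq T_m$. In particular $s_\ZZ(X,Y)\geq m$.
\end{theorem}

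\begin{proof}
Fix $P\in Y$, a parameter $x$ at $P$, and a local basis $y,z,w$ of $N^*$ at $P$, where $w$ stands for $n-3$ elements. Let $N_0^*\subset N^*$ be the subsheaf which equals $N^*$ outside $P$ and has the basis $y_0:=x^2y,z,w$ at $P$. Let $X_0$ be the projective closure of the total space of $N_0$. We regard $Y$ as its zero section, with ideal $\sI_0$. Then $(x,y_0,z,w)$ are local coordinates on $X_0$ at $P$.

Take a sufficiently ample line bundle $M$ on $X_0$, trivialized near $P$. Choose sections $F_1\in H^0(M)$, $G\in H^0(\sI_0^mM)$ and $F_0\in H^0(M^2)$ with
$$F_1\equiv x\bmod\mm_P^2,\qquad G\equiv z^m\bmod\mm_P\sI_0^m,\qquad F_0\equiv y_0\bmod\mm_P^3,$$
and such that $P$ is the only common zero of $F_0$ and $F_1$ on $Y$. Put $F_2:=F_1+G$. Let $X_1\subset X_0\times\PP^1$ be the closure of the graph of $t:=F_0/(F_1F_2)$.

The projection $X_1\to X_0$ is an isomorphism over a neighbourhood of $Y\setminus\{P\}$. The function $t_0:=t|Y$ vanishes at $P$. So the proper transform of $Y$, which we identify with $Y$, passes through $P_1=(P,0)$. Near $P_1$ the variety $X_1$ is the hypersurface $F_0=tF_1F_2$. This is smooth, with local coordinates $(x,t,z,w)$. Let $X$ be a desingularization of $X_1$ which does not change the smooth locus.

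In $X_0\times\PP^1$, the conormal bundle of $Y$ at $P_1$ has the basis $y_0,z,w,t-t_0$. Since $x$ divides both $t_0$ and $F_1|Y=F_2|Y$, the equation of $X_1$ imposes the relation
$$(F_1|Y)^2\,(t-t_0)\equiv y_0\quad\bmod x^2N_0^* .$$
So the conormal bundle of $Y$ in $X$ is generated at $P_1$ by $N_0^*$ and $y_0/x^2=y$. It is therefore $N^*$.

For $i=1,2$ let $D_i$ be the prime divisor of $X$ with local equation $F_i$ at $P_1$. It is transversal to $Y$. It maps into $\{F_0=F_i=0\}$, so it meets $Y$ only at $P_1$. Moreover $F_2-F_1\equiv z^m\bmod\mm_{P_1}\sI^m$, and $z$ is part of a basis of $N^*$. Now Lemma \ref{tangent} applies.
\end{proof}

\begin{example}\label{two}
Take $N=\sO_{\PP^1}(1)^{\oplus n-1}$ and $m=2$ in Theorem \ref{unbounded}, and let $L\in T_1\setminus T_2$. A general deformation $Y_t$ of $Y$ is again a quasi-line. So $V_1=0$, and $L$ is trivial on $Y_t(1)$. It is trivial on $Y_t(2)$ if and only if $H^0(Y_t(2),L)\neq0$, and by semicontinuity this fails for general $t$. Hence $s_\ZZ(X,Y_t)=2$ for very general $t$. The bound $2$ in Theorem \ref{second} is thus attained in every dimension $n\geq3$.
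\end{example}

\begin{example}
If $Y$ is not $G3$ in $X$, then $\delta$ can exceed the number of prime divisors disjoint from $Y$. Let $Z$ be the blowing up of $(\PP^1)^3$, with coordinates $(t,y,z)$, along the curves $\{t=0,\,y=\infty\}$ and $\{t=\infty,\,y=0\}$. Let $E_1$ and $E_2$ be the exceptional divisors. The map $\iota(t,y,z)=(1/t,ty,-z)$ is a regular involution of $Z$, and its fixed locus $R$ has dimension one. The divisors $\iota E_1$ and $\iota E_2$ are the proper transforms of $\{t=\infty\}$ and $\{t=0\}$. The divisor of $t$ gives
$$E_1-E_2\sim\iota E_1-\iota E_2 .$$

Let $\Gamma$ be a general complete intersection of two very ample divisors of $(\PP^1)^3$, regarded as a curve in $Z$. It misses $R$, and $E_1,E_2$ are the only prime divisors disjoint from it. Also $\Gamma\cap\iota\Gamma=\varnothing$, since the pairs $(P,\iota P)$ depend on three parameters and passing through two points imposes four conditions. Let $X$ be a desingularization of $Z/\iota$ containing $X^0:=(Z\setminus R)/\iota$. The image $Y\cong\Gamma$ has ample normal bundle in $X$.

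No nonzero effective divisor supported on $E_1\cup E_2$ is $\iota$-invariant. So every prime divisor of $X$ disjoint from $Y$ lies in $X\setminus X^0$. Let $L$ be the line bundle given by the difference of the images of $E_1$ and $E_2$. Its pull-back to $Z\setminus R$ is $\sO(2E_1-2E_2)$. Hence $L\in T_\infty$, while $L|X^0$ has infinite order. So $L$ is independent of the divisors disjoint from $Y$, and the \'etale neighbourhood in Definition \ref{invariants} cannot be dispensed with.
\end{example}

\end{document}
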